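\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\boxtitle}[1]{\bigskip\noindent{\bf #1}\medskip\par}

\begin{document}

\title{Nonextensive statistics of gas-like networks:\\
one entropic index for every finite distance exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Very different rules for wiring a network often produce the same large-scale
statistics. A basic task of network theory is to find out which details of a
rule still matter when the network is large. Simulations cannot always decide
this, because distances in a network may grow extremely slowly with its size.
Here we settle the question for one of the models that have served as evidence
for a link between scale-free networks and nonextensive statistical mechanics.
The parameter that was thought to tune its degree exponent drops out in large
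networks, and the remaining degree distribution can be computed exactly.

Nonextensive statistical mechanics \cite{tsallis} rests on the entropy
$S_q=(1-\sum_k p(k)^q)/(q-1)$. Under suitable constraints it is extremized by
the $q$-exponential $e_q^x=[1+(1-q)x]^{1/(1-q)}$. The review \cite{thurner}
collected network models whose degree distributions appear to have this form.
Some of them grow by preferential attachment \cite{albert,soares}. Its central
example of constant size is a `gas' of nodes which merge, while new nodes are
supplied from outside.

Merging networks were introduced in \cite{kim} in two versions. A random node
merges either with another random node or with one of its own neighbors. The
simulated degree exponents were $1.5$ in the first case and $2.2$ to $2.4$ in
the second. In \cite{thutsall} the two schemes were joined by letting the
merging probability decay with the internal distance as $d^{-\alpha}$. For new
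nodes with two links, the cumulative degree distribution was fitted by
\begin{equation}
P(\geq k)=e_{q_c}^{-(k-2)/\kappa},
\label{ansatz}
\end{equation}
and it was suggested that this form might be exact. The fitted index fell from
about $2.8$ to about $1.7$ as $\alpha$ increased. This led to the conjecture
\begin{equation}
q_c(\alpha)=q_c(\infty)+[q_c(0)-q_c(\infty)]\,e^{-\lambda\alpha},
\qquad \lambda\simeq1 .
\label{conj}
\end{equation}
The model was later combined with growth and studied numerically in
\cite{unified}.

The analytical results known to us for networks of constant size concern
$\alpha=0$, where partners are chosen without regard to the graph. In
\cite{alava} a rate equation that neglects common neighbors was solved for new
nodes with one link (see also \cite{sidorov}). It gives the exponent $3/2$
familiar from aggregation with injection \cite{takayasu}. In \cite{seyed},
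simulations and scaling arguments gave a cutoff $N^{2/3}$ and a mean degree
$N^{1/3}$, and a core with distances of order $\ln\ln N$ was anticipated. For
$\alpha>0$ every merging rate depends on the whole graph, and there is no
closed equation for the degrees.

We treat all $0\leq\alpha<\infty$. The state is a connected simple graph on
$N$ nodes with shortest-path distances $d_{ij}$. Each node $i$ becomes active
at rate one and picks a partner $j\neq i$ with probability
\begin{equation}
p_{ij}=d_{ij}^{-\alpha}\Big/\sum_{l\neq i}d_{il}^{-\alpha}.
\end{equation}
Node $j$ takes over the links of $i$, and loops and double links are removed.
The label $i$ then passes to a new node, which is linked to $r$ distinct,
uniformly chosen {\it targets}. The number $r$ is drawn afresh from a
distribution $\rho_r$ on $\{1,\dots,r_*\}$ with mean $\bar r$ and generating
function $\rho(z)$. We assume $\rho_1<1$. Up to labels and the unit of time,
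this is the model of \cite{thutsall}. It has a unique stationary state
(box~1), to which the following theorems refer. Let $p_N(k)$ and $P_N(\geq k)$
be the fractions of nodes with degree equal to $k$ and at least $k$.

\medskip\noindent{\bf Theorem 1.} {\it For every $0\leq\alpha<\infty$ and
every $k$,
$$\E\,[p_N(k)-p(k)]^2=O\big((\ln\ln N)^{-2}\big),$$
where the probability distribution $p(k)$ does not depend on $\alpha$ and is
given by
\begin{equation}
\sum_k p(k)z^k=b(z)-\sqrt{b(z)^2-\rho(z)},\qquad
b(z)=1+\tfrac12\bar r(1-z).
\label{gf}
\end{equation}
For large $k$, $p(k)\sim\sqrt{\bar r/2\pi}\;k^{-3/2}$. If $r=2$, then
\begin{equation}
P(\geq k)=\frac{2}{4^{k-1}}\binom{2k-2}{k-1}\qquad(k\geq2).
\label{catalan}
\end{equation}
This is not of the form (\ref{ansatz}) for any $q_c$ and $\kappa$. However,
for all $k\geq2$ its ratio to (\ref{ansatz}) with $q_c=3$, $\kappa=5/2$ lies
between $1$ and $4/\sqrt{5\pi}<1.01$.}
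\medskip

The tail therefore has the index $q_c=3$, or $q=5/3$ for $p(k)$ itself, at
every finite $\alpha$. In the large-network limit the conjecture (\ref{conj})
is false. The form (\ref{ansatz}) is not exact, but it is accurate to one
percent at all degrees.

Theorem 1 takes $N\to\infty$ at fixed $k$. The next result shows that the same
exponent holds all the way up to the cutoff.

\medskip\noindent{\bf Theorem 2.} {\it For every $0\leq\alpha<\infty$ there is
a $\Gamma={\rm const}\cdot(\ln N)^{4\alpha+6}$ such that, with probability
$1-O(1/\ln N)$,
\begin{equation}
\Gamma^{-1}k^{-1/2}\leq P_N(\geq k)\leq\Gamma k^{-1/2}
\quad\text{for all } 1\leq k\leq N^{2/3}/\Gamma^2 .
\label{tail}
\end{equation}
On the same event the upper bound holds for all $k$, and no degree exceeds
$\Gamma N^{2/3}$. Up to powers of $\ln N$, the largest degree is thus
$N^{2/3}$ and the mean degree is $N^{1/3}$.}
\medskip

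The reason for this universality is geometric. Seen from any node, most other
nodes lie at the same distance up to an additive constant (box~2). This common
distance diverges, so the weights $d_{ij}^{-\alpha}$ become flat. The
divergence is very slow.

\medskip\noindent{\bf Theorem 3.} {\it For every $0\leq\alpha<\infty$, with
probability tending to one, two uniformly chosen nodes are at distance}
\begin{equation}
\frac{2}{\ln3}\,\ln\ln N+O(\ln\ln\ln N).
\end{equation}

At $N=2^9$, the largest size used for the $\alpha$-dependence in
\cite{thutsall}, the leading term is only about $3.3$. At such distances the
weights are far from flat, which suggests why the fits depended so clearly on
$\alpha$. The neighbor scheme, $\alpha=\infty$, remains different at all
sizes.

\medskip\noindent{\bf Theorem 4.} {\it Let $r=2$. In any stationary state of
the neighbor scheme, the expected fraction of nodes with degree at most two is
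at least $\frac{3}{11}(1-1/N)$. For finite $\alpha$ it tends to $\frac14$.
Hence the limits $\alpha\to\infty$ and $N\to\infty$ do not commute.}
\medskip

Internal distance thus does not produce a continuous family of entropic
indices in this model. There is one limiting distribution for all finite
$\alpha$, and for $r=2$ a jump at $\alpha=\infty$. We do not determine the
exponent of the neighbor scheme, which is the case plotted in \cite{thurner},
and we do not treat $r\equiv1$. It would be interesting to know whether a true
crossover appears when $\alpha$ grows like $\ln\ln N$. The proofs follow in the
boxes.

\boxtitle{BOX 1: Notation and elementary facts}

We write $\ell=\ln N$ and take $N$ large. Constants $c,C>0$ may depend on
$\alpha$ and $\rho$, and in box~5 on $k$. The set of nodes within distance $R$
of a set $S$ is $B_R(S)$. The {\it density} of $S$ is $|S|/N$. The {\it drift}
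of an observable is the generator applied to it. Targets are listed in random
order.

The {\it image} of a node at a later time is the node that then contains it.
Distances between images never increase, and the graph stays connected. The
image of a set loses one element when two of its nodes merge, which we call an
{\it internal merger}. Its size does not change otherwise.

The activation times, the numbers $r$ and the labels of the targets are
independent of the graph. Only the choice of the partner depends on it. For
finite $\alpha$ it has positive probability that nodes $2,\dots,N$ merge in
turn into node $1$, with prescribed targets. The resulting graph does not
depend on the initial one, so the stationary state is unique.

\boxtitle{BOX 2: Concentration of distances}

Call a graph {\it regular} if its diameter is at most $C_0\ell^2$ and every
node $i$ has a number $D_i\geq1$ with
\begin{equation}
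\frac1N\sum_j\big(1+|d_{ij}-D_i|\big)^{2\alpha+3}\leq C_0 .
\label{reg}
\end{equation}

\noindent{\bf Lemma 1.} {\it There is a constant $C_0$ such that, for any
connected graph at time $0$, with probability $1-O(1/N)$ the graph is regular
at all times $1\leq t\leq2$.}
\medskip

The proof uses only the randomness that is independent of the graph. The idea
of cutting a connected graph into connected pieces and joining them by random
links comes from \cite{krs}.

{\it Cells and shortcuts.} For an integer $K$, choose a maximal set of centers
at mutual distance at least $2K-1$ in the initial graph. Assign each node to a
nearest center. Each resulting $K$-{\it cell} has diameter less than $4K$. It
contains the ball of radius $K-1$ about its center, and hence at least $K$
nodes.

Let $U$ be the set of labels that are not activated during $[0,1]$. A
{\it shortcut} is a pair of labels in $U$ that are the first two targets of a
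birth in $[0,1]$. From time $1$ on, the images of its two ends are within
distance $2$.

Put $\sigma_n=\frac23\,2^{-n}N$ and $K_n=C_1n$, with an integer $C_1$ chosen
below. Let $n_*$ be the last $n$ with $\sigma_n\geq\ell^2$. We claim that the
following holds with probability at least $1-e^{-c\ell^2}$.
\begin{quote}
$(*)$ For all $1\leq n\leq n_*$ and all unions of $K_n$-cells $A\subset A'$
with $\sigma_n\leq|A|\leq|A'|<2\sigma_n$, some shortcut leads from $A$ to the
complement of $A'$.
\end{quote}
Fix such a pair. The complement of $A'$ has at least $N/3\geq\sigma_n$ nodes.
Labels belong to $U$ independently with probability $1/e$. Except with
probability $e^{-c\sigma_n}$, the set $U$ therefore contains a quarter of $A$
and a quarter of the complement of $A'$, and at least $cN$ births in $[0,1]$
have $r\geq2$. Condition on the activations and the values of $r$. Each of
these births then gives a suitable shortcut, independently, with probability
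at least $\sigma_n/48N$. So the pair fails with probability at most
$e^{-c_1\sigma_n}$, where $c_1$ does not depend on $C_1$.

There are at most $N/K_n$ cells, and each of $A,A'$ uses at most
$2\sigma_n/K_n$ of them. The number of pairs is thus at most
$(eN/2\sigma_n)^{4\sigma_n/K_n}\leq e^{8\sigma_n/C_1}$. Taking
$C_1\geq16/c_1$ and summing over $n$ proves the claim.

{\it Functions on the initial nodes.} Assume $(*)$. Let $F$ be any function
that changes by at most $1$ along initial links and by at most $2$ along
shortcuts. Let $\mu$ be a median of $F$, and let $s(h)$ be the number of nodes
with $F\geq\mu+h$.

Suppose $s(h)\geq\sigma_n$ with $1\leq n\leq n_*$. Let $A$ be the union of the
$K_n$-cells that meet $\{F\geq\mu+h\}$. Form $A'$ by adding all cells reached
by a shortcut from $A$. Then $F\geq\mu+h-10K_n$ on $A'$, and $(*)$ forces
$|A'|\geq2\sigma_n=\sigma_{n-1}$. Iterating gives $s(h-10C_1n^2)\geq2N/3$.
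Since $\mu$ is a median, $h\leq10C_1n^2$. In other words,
$$s(h)<2^{-n}N\qquad\text{for } h>10C_1n^2,\quad 1\leq n\leq n_* .$$
If $s(h)\geq1$, connectedness gives $s(h-2\ell^2)\geq\sigma_{n_*}$, and so
$h\leq C\ell^2$. Fewer than $2\ell^2$ nodes have $F>\mu+10C_1n_*^2$. The same
statements hold for $-F$. For every fixed $p$ we conclude that
\begin{equation}
\max_a|F(a)-\mu|\leq C\ell^2,\qquad \sum_a|F(a)-\mu|^p\leq C_pN .
\label{conc}
\end{equation}

{\it Passing to the present nodes.} Give each node $v$ an {\it anchor} $a(v)$
among the initial nodes and a {\it depth} $h(v)$. At time $0$ put $a(v)=v$ and
$h(v)=0$. When label $i$ is reborn with first target $b$, set $a(i)=a(b)$ and
$h(i)=h(b)+1$, and change nothing else. By induction, $v$ is always within
distance $h(v)$ of the image of $a(v)$.

Let $\nu(a)$ be the number of nodes with anchor $a$. For $m=1,2$ put
$$Z_m=\sum_a\nu(a)^{m+1}+\sum_v2^{mh(v)}
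=\sum_v\big[\nu(a(v))^m+2^{mh(v)}\big].$$
A step raises $Z_m$ by at most $7[\nu(a(b))^m+2^{mh(b)}]$, and $b$ is uniform.
So $Z_m$ has drift at most $7Z_m$, and $\E Z_2\leq CN$ for $t\leq2$. A jump of
$Z_1$ has size at most
$$3\big[\nu(a(b))+2^{h(b)}+\nu(a(i))+2^{h(i)}\big],$$
and $i$ is uniform too. The martingale part of $Z_1$ therefore accumulates
variance at rate at most $CZ_2$. By Doob's inequality it stays below $N$ on
$[0,2]$ with probability $1-O(1/N)$. Gronwall's inequality then gives
$Z_1\leq3e^{14}N$ on $[0,2]$. In particular, all depths are at most $C\ell$.

Now fix $t\in[1,2]$ and a node $i$. Let $F(a)$ be the present distance from
$i$ to the image of $a$. This function satisfies (\ref{conc}), and
$$|d_{iv}-\mu|\leq h(v)+|F(a(v))-\mu| .$$
The bound on the diameter follows. Moreover $\sum_vh(v)^p\leq C_pZ_1$, and
$$\sum_v|F(a(v))-\mu|^p\leq\Big(\sum_a\nu(a)^2\Big)^{1/2}
\Big(\sum_a|F(a)-\mu|^{2p}\Big)^{1/2}\leq C_pN .$$
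This gives (\ref{reg}) with $D_i=\max(\mu,1)$. \hfill$\square$

\medskip\noindent{\bf Lemma 2.} {\it Let $L=2(C_0\ell^2)^\alpha$. On a regular
graph, for all $i\neq j$ and all sets $S$,}
\begin{gather}
\frac1{LN}\leq p_{ij}\leq\frac LN, \label{k1}\\
\sum_{i,j\in S}p_{ij}\leq C|S|\,(|S|/N)^{1/2}, \label{k2}\\
\sum_{j\neq i}\Big|p_{ij}-\frac1{N-1}\Big|\leq\frac C{D_i}. \label{k3}
\end{gather}

The bound on the diameter gives (\ref{k1}). Next fix $i$, and put
$e_j=|d_{ij}-D_i|$ and $w_j=(D_i/d_{ij})^\alpha$, so that
$p_{ij}=w_j/\sum_lw_l$. Both $D_i/d_{ij}$ and its inverse are at most $1+e_j$.
By (\ref{reg}), the sums $\sum_jw_j^2$ and $\sum_j1/w_j$ are at most $CN$.
The Cauchy--Schwarz inequality gives first $\sum_jw_j\geq cN$, hence
$\sum_jp_{ij}^2\leq C/N$, and then (\ref{k2}).

Finally, $|D_i/d_{ij}-1|\leq e_j(1+e_j)/D_i$. The mean value theorem gives
$|w_j-1|\leq\alpha(1+e_j)^{\alpha+3}/D_i$. The left side of (\ref{k3}) is at
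most $2\sum_j|w_j-1|/(N-1)$, so (\ref{reg}) completes the proof.
\hfill$\square$

\medskip
From now on the process is stationary. By Lemma~1, it is regular throughout a
given time interval of length at most $\sqrt N$, except with probability
$O(N^{-1/2})$. In boxes 3 and 4 we stop it at the first loss of regularity and
absorb this probability into the error terms.

\boxtitle{BOX 3: Power law and cutoff (Theorem 2)}

Consider a time window of length $1\leq\tau\leq N^{1/3}$. A node is {\it old}
if it is the image of a node present at the start of the window. The
{\it load} $x_v$ counts the ends of links created in the window that have come
to lie in $v$, including those of links later removed. Loads add in a merger.
A new node has load $r$, and each of its targets gains one. Put
$\Lambda=2L\ell^3$ and $\Gamma=\Lambda^2$.

\medskip\noindent{\bf Lemma 3.} {\it With probability $1-O(\ell^{-2})$, at
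most $\Lambda N/\tau$ nodes are old at the end of the window, and all loads
stay below $\Lambda\tau^2$.}
\medskip

By (\ref{k1}), the number $M$ of old nodes drops by one at rate at least
$M(M-1)/LN$. So $1/M$ has drift at least $1/LN$ while $M\geq2$. The expected
time spent above the level $m=\lfloor\Lambda N/\tau\rfloor$ is therefore at
most $LN/m$. Markov's inequality gives the first claim.

For the second, let $\theta=1/(L\ell^2\tau^2)$ and
$Y=\sum_v(e^{\theta x_v}-1)$. Merging $i$ and $j$ raises $Y$ by
$(e^{\theta x_i}-1)(e^{\theta x_j}-1)$. Mergers thus contribute at most
$LY^2/N$ to the drift. A birth raises $Y$ on average by at most
$C\theta(1+Y'/N)$. Here $Y'$ is the value just after the merger, whose mean is
at most $Y+LY^2/N^2$.

As long as $Y\leq N/L\tau$, the total drift is hence at most
$Y/\tau+C\theta N$. Stopped on exceeding this level, $Y$ has mean at most
$C\theta N\tau$. The level is exceeded with probability at most
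$C\theta L\tau^2=C\ell^{-2}$. Otherwise
$x_v\leq\theta^{-1}\ln(1+N)<\Lambda\tau^2$ for all $v$. \hfill$\square$

\medskip
{\it Upper bounds.} Apply Lemma~3 to all windows that end at the time of
observation and whose length is a power of two between $1$ and $N^{1/3}$. All
conclusions hold together with probability $1-O(1/\ell)$.

Every link of a node that is not old was created in the window. Hence, for
every set $S$,
$$|B_1(S)|\leq|S|+\Lambda N/\tau+\Lambda\tau^2|S| .$$
If $S$ has density $\delta$, choose $\tau$ between $\frac12\delta^{-1/3}$ and
$\delta^{-1/3}$. Then $B_1(S)$ has density at most $4\Lambda\delta^{1/3}$. For
a single node this bounds all degrees by $4\Lambda N^{2/3}$. By iteration,
simultaneously for all $S$ and $R$,
\begin{equation}
|B_R(S)|/N\leq\Gamma^{3/2}\,(|S|/N)^{3^{-R}} .
\label{growth}
\end{equation}

For $\Lambda<k\leq4\Lambda N^{2/3}$, take the largest of our $\tau$ with
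$\Lambda\tau^2<k$. It satisfies $\tau\geq\frac14\sqrt{k/\Lambda}$. All nodes
of degree at least $k$ are old, so
$P_N(\geq k)\leq\Lambda/\tau\leq\Gamma k^{-1/2}$. For other $k$ this bound is
trivial.

{\it Lower bound.} Let $1\leq\tau\leq N^{1/3}/\Lambda$, and consider a window
of length $2\tau$. Let $W$ be the subgraph formed by the images of the links
created in its first half, and let $y_v\leq x_v$ be the degrees in $W$. With
probability $1-O(\ell^{-2})$, the first half contains between $N\tau/2$ and
$2N\tau$ births, and $y_v\leq4\Lambda\tau^2$ throughout. Stop the process if
one of the upper bounds fails.

A merger removes from $W$ one link for each common neighbor in $W$, and one
more if the partners are adjacent in $W$. Links are therefore lost at an
expected rate of at most
$$\frac LN\sum_vy_v^2\leq CL\Lambda\tau^3 .$$
The total loss exceeds $N\tau/4$ with probability at most
$CL\Lambda\tau^3/N=O(\ell^{-2})$. Otherwise $\sum_vy_v\geq N\tau/2$ at the
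end.

Only nodes that are old with respect to the second half contribute to this
sum. By Lemma~3 there are at most $\Lambda N/\tau$ of them. Those with
$y_v<\tau^2/4\Lambda$ contribute at most $N\tau/4$. Hence at least
$N/16\Lambda\tau$ nodes have degree at least $\tau^2/4\Lambda$. Taking
$\tau=2\sqrt{\Lambda k}$ gives
$$P_N(\geq k)\geq\frac{1}{32\Lambda^{3/2}\sqrt k}\qquad
\text{for }1\leq k\leq N^{2/3}/4\Lambda^3 .$$
A union bound over powers of two and monotonicity in $k$ give (\ref{tail}).
The mean degree is $\sum_{k\geq1}P_N(\geq k)$, and Theorem~2 follows.
\hfill$\square$

\boxtitle{BOX 4: Typical distances (Theorem 3)}

As in static scale-free graphs \cite{chunglu,cohen}, we follow the doubly
exponential growth of balls. Here the growth has to be derived from the
dynamics.

{\it Lower bound.} Work on the event of box~3. Let
$R=\lfloor(\ln\ell-5\ln\ln\ell)/\ln3\rfloor$, so that
$3^{-R}\geq(\ln\ell)^5/\ell$. Note that $\ln\Gamma=O(\ln\ell)$. By
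(\ref{growth}), every set of at most $\sqrt N$ nodes has $|B_R(S)|=o(N)$. On a
regular graph, at least half of the nodes lie within distance $D_i+2C_0$ of
$i$. Therefore
\begin{equation}
\min_iD_i\geq c\ln\ell .
\label{Dlarge}
\end{equation}

Let $H$ be the set of nodes of degree at least $k_0=\exp[\ell/(\ln\ell)^2]$.
Its density is at most $k_0^{-1/3}$ by Theorem~2. By (\ref{growth}), $B_R(H)$
has density at most $\Gamma^{3/2}\exp[-(\ln\ell)^3/3]=o(1)$. For
$u\notin B_R(H)$ we have $|B_R(u)|\leq(k_0+1)^R\leq\sqrt N$, and hence
$|B_{2R}(u)|=o(N)$. So two uniform nodes are more than $2R$ apart with
probability tending to one.

{\it Upper bound.} We use two growth steps. Each starts from a set $S$ of
$\lceil\delta N\rceil$ nodes, determined by the past, and lasts a
deterministic time $\tau$. At its end we bound from below the density of the
nodes within distance one of the image of $S$.

{\it Step A: if $N^{-1/2}\leq\delta\leq\Gamma^{-3}$ and (\ref{tail}) holds at
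the start, this density is at least $\delta^{1/3}/\Gamma^2$ with probability
$1-O(\ell^{-2})$.}

Put $k=\lceil(\Gamma/\delta)^{2/3}\rceil$ and $\tau=\sqrt k$, so that
$\Gamma\leq k\tau\delta\leq2\Gamma$. By (\ref{tail}) we can choose a set $Q$
of $\lceil N/\Gamma\tau\rceil$ nodes of degree at least $k$. For each $u\in Q$
choose a set $T_u$ of $k$ of its neighbors.

By (\ref{k1}), the expected number of internal mergers of a set $X$, divided
by $|X|$, is at most $L|X|\tau/N$. For $X=Q$, $S$ and $T_u$ this is at most
$2L/\Gamma$, $4L\Gamma/k$ and $2L\Gamma/\sqrt N$, respectively. All three are
$O(\ell^{-2})$.

While the images of $S$ and $T_u$ are disjoint and keep half their sizes, they
meet at rate at least $k\delta/4L$. They remain in this state for the whole
time $\tau$ with probability at most $4L/(k\delta\tau)=O(\ell^{-2})$. Thus,
with probability $1-O(\ell^{-2})$, they meet, and the image of $u$ ends within
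distance one of the image of $S$.

By Markov's inequality, with probability $1-O(\ell^{-2})$ this happens for
three quarters of the $u\in Q$, and $Q$ has at most $|Q|/4$ internal mergers.
We obtain at least $|Q|/2\geq N\delta^{1/3}/\Gamma^2$ distinct nodes.

{\it Step B: if $\frac12\Gamma^{-3}\leq\delta\leq\delta_*$, where $\delta_*$
is any sufficiently small constant, the density is at least $\delta^{4/5}$
with probability $1-O(\delta^{1/8})$.}

Put $\tau=\delta^{-1/4}$. By (\ref{k2}), the image of $S$ keeps half its size
with probability $1-O(\delta^{1/4})$. While it does, births with their first
target in it occur at rate at least $|S|/3$. Up to a further error
$e^{-c|S|}$, there are at least $m=\lceil|S|\tau/4\rceil$ such births. Mark
the first $m$ of these new nodes.

By (\ref{k2}), the expected number of mergers between images of marked nodes
is at most $Cm(m/N)^{1/2}\tau\leq Cm\delta^{1/8}$. With probability
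$1-O(\delta^{1/8})$, at least $m/2\geq\delta^{3/4}N/8\geq\delta^{4/5}N$
distinct images remain. Each is within distance one of the image of $S$.

{\it Iteration.} Start from the neighbors of a node $o$ of degree at least
$\sqrt N$, so that $\delta_0=N^{-1/2}$. After $n$ steps A, the ball of radius
$n+1$ about the image of $o$ has density at least
$$\delta_n=\Gamma^{-3}(\Gamma^3\delta_0)^{3^{-n}}.$$
For $n=\lceil\ln\ell/\ln3\rceil$ this is at least $\frac12\Gamma^{-3}$. Then
$O(\ln\ln\ell)$ steps B raise the density above $\delta_*$. Including the
failures of (\ref{tail}), the total probability of failure is
$O(\ln\ell/\ell)+O(\delta_*^{1/8})$.

The total duration is deterministic and less than $N^{1/3}$, so we may let the
last step end at the time of observation. At that time some node $o'$ has a
ball of radius $R'=\ln\ell/\ln3+O(\ln\ln\ell)$ and density at least
$\delta_*$. The constant in $R'$ does not depend on $\delta_*$. By
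(\ref{reg}), $D_{o'}\leq R'+C_0/\delta_*$, and all but $o(N)$ nodes are within
distance $D_{o'}+\ln\ln\ell$ of $o'$. Apply the triangle inequality, and let
first $N\to\infty$ and then $\delta_*\to0$. \hfill$\square$

\boxtitle{BOX 5: The degree distribution (Theorem 1)}

Define $p(0)=0$ and
\begin{equation}
(2+\bar r)\,p(k)=\rho_k+\bar r\,p(k-1)+\sum_{l=1}^{k-1}p(l)\,p(k-l).
\label{rec}
\end{equation}
For $r=1$ this is the stationary rate equation of \cite{alava}. We show that
it governs the process for every finite $\alpha$.

Call the graph {\it good} if it is regular and satisfies (\ref{growth}), and
hence (\ref{Dlarge}). This has probability $1-O(1/\ell)$. Fix $k\geq1$. Let
$\Delta$ be the change in the number of nodes of degree $k$ in one step. Given
the graph, the mean of $\Delta$ is the drift of $p_N(k)$.

Let $J$ be the number of common neighbors of the merging pair that have degree
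at most $k+1$. Then $|\Delta|\leq J+C$. Each such node has at most $(k+1)^2$
ordered pairs of neighbors, so the mean of $J$ is at most
$(k+1)^2\max p_{ij}$. This is bounded on all graphs, and is $O(L/N)$ on good
ones.

On a good graph, (\ref{k1}) and (\ref{growth}) show that the merging pair has
$d_{ij}\leq2$ with probability at most $L\Gamma^{3/2}N^{-1/9}$. If
$d_{ij}\geq3$, the two degrees add and the merger changes no other degree. By
(\ref{k3}) and (\ref{Dlarge}), the pair is within total variation distance
$C/\ln\ell$ of two independent uniform nodes. The birth then adds a node of
degree $r$ and raises $r$ uniformly chosen degrees by one. The drift of
$p_N(k)$ is therefore
$$\sum_{l=1}^{k-1}p_N(l)\,p_N(k-l)-(2+\bar r)\,p_N(k)
+\bar r\,p_N(k-1)+\rho_k+\varepsilon_k ,$$
where $|\varepsilon_k|\leq C/\ln\ell$ on good graphs and
$|\varepsilon_k|\leq C$ always. In the $L^2$ norm of the stationary state,
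$\|\varepsilon_k\|\leq C/\ln\ell$.

Put $\eta_k=p_N(k)-p(k)$. By (\ref{rec}), its drift is
$-(2+\bar r)\eta_k+\xi_k$ with
$|\xi_k|\leq|\varepsilon_k|+C\sum_{l<k}|\eta_l|$. In the stationary state the
drift of $\eta_k^2$ has mean zero, so
$$2(2+\bar r)\|\eta_k\|^2=2\,\E[\eta_k\xi_k]+\E[\Delta^2]/N .$$
Since $J\leq N$, the last term is at most $C/N+2\,\E J=O(1/\ell)$. Hence
$\|\eta_k\|\leq C\|\xi_k\|+O(\ell^{-1/2})$. Induction from $\eta_0=0$ gives
$\|\eta_k\|=O(1/\ln\ell)$, as claimed.

By (\ref{rec}), the generating function $g$ of $p(k)$ solves
$g^2-2bg+\rho=0$ with $g(0)=0$. This gives (\ref{gf}). For $|z|\leq1$,
$z\neq1$, we have $|b(z)|>1\geq|\rho(z)|$. The only zero of the polynomial
$b^2-\rho$ in the closed unit disc is thus $z=1$, where
$b^2-\rho\sim2\bar r(1-z)$. Consequently
$$g(z)=b(z)-\sqrt{1-z}\;\phi(z),$$
with $\phi$ analytic in a larger disc and $\phi(1)=\sqrt{2\bar r}$. So
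$g(1)=1$, and Darboux's method \cite{flajolet} gives
$p(k)\sim\phi(1)k^{-3/2}/(2\sqrt\pi)$.

For $r=2$ we have $g=2-z-2\sqrt{1-z}$, and
$$\sum_{k\geq1}P(\geq k)\,z^{k-1}=\frac{1-g}{1-z}=\frac2{\sqrt{1-z}}-1 .$$
This is (\ref{catalan}). If (\ref{ansatz}) held, the tail would force $q_c=3$,
and $P(\geq k)^{-2}$ would be an affine function of $k$. Its values at
$k=2,3,4$ are $1$, $16/9$ and $64/25$, with unequal increments $175/225$ and
$176/225$.

Finally let $u_k=P(\geq k)^{-2}/(k-\frac34)$. From
$P(\geq k+1)/P(\geq k)=1-1/(2k)$ we get
$$\frac{u_{k+1}}{u_k}=\frac{4k^3-3k^2}{4k^3-3k^2+\frac14}<1 .$$
Thus $u_k$ decreases from $u_2=4/5$ to its limit $\pi/4$. The $q$-exponential
(\ref{ansatz}) with $q_c=3$, $\kappa=5/2$ equals $[u_2(k-\frac34)]^{-1/2}$.
The ratio in Theorem~1 is therefore $\sqrt{u_2/u_k}$, which lies in the stated
range. \hfill$\square$

\boxtitle{BOX 6: The neighbor scheme (Theorem 4)}

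Let $n$ be the number of {\it light} nodes, those of degree at most two. Two
adjacent light nodes merge into a light node, and a merger raises no other
degree. So a merger lowers $n$ by at most one, and only if one of the partners
is light.

The active node is light with probability $n/N$. Any other active node picks a
given neighbor with probability at most $1/3$, and at most $2n$ links end in
light nodes. A light node thus takes part with probability at most $5n/3N$.

The birth adds one light node. It hits each existing light node with
probability $2/(N-1)$. After one step, the mean of $n$ is therefore at least
$$1+\Big(1-\frac2{N-1}\Big)\Big(1-\frac5{3N}\Big)n
\;\geq\;1+n-\frac{11\,n}{3(N-1)} .$$
Stationarity gives $\E n\geq3(N-1)/11$.

At fixed $N$ the transition rates converge to those of the neighbor scheme as
$\alpha\to\infty$. Every limit point of the stationary states is hence
stationary for that scheme and obeys this bound. In the other order of limits,
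Theorem~1 gives the fraction $p(1)+p(2)=1/4<3/11$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{thurner} S. Thurner, {\it Nonextensive statistical mechanics and
complex scale-free networks}, arXiv preprint (September 2006).
\bibitem{albert} R. Albert and A.-L. Barab\'asi, Phys. Rev. Lett. {\bf 85},
5234 (2000).
\bibitem{soares} D.J.B. Soares, C. Tsallis, A.M. Mariz and L.R. da Silva,
Europhys. Lett. {\bf 70}, 70 (2005).
\bibitem{kim} B.J. Kim, A. Trusina, P. Minnhagen and K. Sneppen,
Eur. Phys. J. B {\bf 43}, 369 (2005).
\bibitem{thutsall} S. Thurner and C. Tsallis, Europhys. Lett. {\bf 72}, 197
(2005).
\bibitem{unified} S. Thurner, F. Kyriakopoulos and C. Tsallis, {\it Unified
model for network dynamics exhibiting nonextensive statistics},
arXiv:cond-mat/0701037.
\bibitem{alava} M.J. Alava and S.N. Dorogovtsev, Phys. Rev. E {\bf 71}, 036107
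(2005).
\bibitem{sidorov} S. Sidorov, S. Mironov and T.D. Emelianov, arXiv:2312.05543.
\bibitem{takayasu} H. Takayasu, I. Nishikawa and H. Tasaki, Phys. Rev. A
{\bf 37}, 3110 (1988).
\bibitem{seyed} H. Seyed-allaei, G. Bianconi and M. Marsili, {\it Scale-free
networks with an exponent less than two}, arXiv:cond-mat/0505588.
\bibitem{krs} M. Krivelevich, D. Reichman and W. Samotij, {\it Smoothed
analysis on connected graphs}, arXiv:1307.4884.
\bibitem{chunglu} F. Chung and L. Lu, Proc. Natl. Acad. Sci. USA {\bf 99},
15879 (2002).
\bibitem{cohen} R. Cohen and S. Havlin, Phys. Rev. Lett. {\bf 90}, 058701
(2003).
\bibitem{flajolet} P. Flajolet and R. Sedgewick, {\it Analytic Combinatorics}
(Cambridge University Press, 2009), Chap.~VI.
\end{thebibliography}

\end{document}
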